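\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Highly Transitive Actions with Finitely Generated Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{reftheorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fib}{\mathcal{F}}
\newcommand{\tree}{\mathcal{T}}

\begin{document}
\begin{abstract}
We prove that the fundamental group of every non-geometric, nonpositively curved $3$--manifold acts highly transitively on an infinite set with finitely generated point stabilizers.
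In particular, a one-relator group can have a finitely generated maximal subgroup of infinite index, which answers a question of Akhmedov and Mahmudov.
We also determine which right-angled Artin groups have such actions, and which have such subgroups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finitely generated group.
An action of $G$ on an infinite set is \emph{highly transitive} if, for every $k$, it is transitive on ordered $k$--tuples of distinct points.
Actions are not required to be faithful.

\begin{definition}
A subgroup $H<G$ is \emph{highly maximal} if it has infinite index and $G$ acts highly transitively on $G/H$.
\end{definition}

\begin{remark}
A highly maximal subgroup has only two double cosets: $G=H\sqcup HgH$ for every $g\notin H$.
In particular, it is maximal.
\end{remark}

By a \emph{$3$--manifold} we mean a compact, connected, orientable, irreducible one, with empty or toroidal boundary.
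It is \emph{geometric} if it is Seifert fibered, hyperbolic, or a Sol manifold.
A \emph{graph manifold} is a non-geometric $3$--manifold whose JSJ pieces are all Seifert fibered.

Margulis and Soifer \cite{MS} proved that a finitely generated linear group has a maximal subgroup of infinite index unless it is virtually solvable.
As recorded in \cite{GSS}, they asked in which cases such a subgroup can be finitely generated.
Glasner, Souto, and Storm \cite{GSS} showed that this never happens in a lattice of $\mathrm{PSL}_2(\mathbb{C})$.
Cornulier \cite{Cor} studied the existence of finitely generated, infinite index subgroups with finitely many double cosets, because these govern finite presentability of permutational wreath products.

Akhmedov and Mahmudov recently proved the Margulis--Soifer dichotomy for one-relator groups, and asked:

\begin{question}[{\cite[Question~1]{AM}}]
Is there a one-relator group with a finitely generated maximal subgroup of infinite index?
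\end{question}

Highly maximal subgroups are plentiful if finite generation is ignored.
They exist in every countable acylindrically hyperbolic group \cite{HO} and in many groups acting on trees \cite{FLMS}.
A finitely generated one, on the other hand, rules out subgroup separability.
Non-separable subgroups of $3$--manifold groups were found by Burns, Karrass, and Solitar \cite{BKS} and by Rubinstein and Wang \cite{RW}, and Sun \cite{Sun} completed the proof that they exist for every non-geometric $3$--manifold.

The closest earlier result is due to Niblo and Wise \cite{NW}, who found a horizontal surface in a graph manifold that lifts to no proper finite cover.
By Lemma~\ref{lem:overgroup} below, their example implicitly gives one $3$--manifold group with a finitely generated maximal subgroup of infinite index.
It gives no control of double cosets.

In Sections~\ref{sec:twist}--\ref{sec:main} we show:

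\begin{reftheorem}
Let $M$ be a $3$--manifold. If $M$ is a closed graph manifold, assume that it admits a nonpositively curved metric.
Then $\pi_1M$ has a finitely generated highly maximal subgroup if and only if $M$ is not geometric.
\end{reftheorem}

This settles the question of Margulis and Soifer for these groups (Corollary~\ref{cor:equivalent}).
For instance, a knot group has a finitely generated maximal subgroup of infinite index exactly when the knot is a satellite.
The theorem applies to $\langle a,t\mid [a,tat^{-1}]\rangle$, so the answer to the Question is yes (Corollary~\ref{cor:onerelator}).
In Section~\ref{sec:raag} we deduce a complete answer for right-angled Artin groups.
We do not treat closed graph manifolds that have no nonpositively curved metric.

Here is an outline of the proof.
A fibration of a finite cover of $M$ gives an action of $\pi_1M$ on finitely many copies of $\Z$, with finitely generated stabilizers.
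Cutting and regluing fibers along a JSJ torus changes the action and keeps the stabilizers finitely generated.
We choose finitely many regluings.
Some of them obstruct invariant partitions, and two of them together rescale distances in $\Z$.
We then perform all of them at once, on different sheets of a finite cover.
The rescaling forces a permutation of finite support into the closure of the resulting group, and the Jordan--Wielandt theorem gives high transitivity.

The rescaling is the phenomenon discovered by Rubinstein and Wang, called spirality by Liu \cite{Liu17}.
Pasting together pieces of different virtual fibers is Sun's method \cite{Sun}.
Modifying an action by a permutation that commutes with an edge group is a standard device, compare \cite{FLMS}, and shrinking supports by commutators is familiar from topological full groups \cite{Nek}.

\section{Twisted Actions}\label{sec:twist}

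\begin{lemma}\label{lem:overgroup}
Let $H_0\leq H\leq G$, and let $C\leq G$ be a finitely generated abelian subgroup with finitely many orbits on $G/H_0$.
If $H_0$ is finitely generated then so is $H$.
\end{lemma}
\begin{proof}
Cover $H$ by finitely many double cosets $Ch_iH_0$ with $h_i\in H$.
Since $H\cap Ch_iH_0=(H\cap C)h_iH_0$, the group $H$ is generated by $H\cap C$, the $h_i$, and $H_0$.
\end{proof}

Through Section~\ref{sec:criterion}, fix a splitting of $G$ over a finitely generated abelian subgroup $C$.
There are two cases.
\begin{itemize}
\item $G=A*_CB$ is an amalgam. Put $S=B$.
\item $G$ is an HNN extension of $A$ with stable letter $t$ and associated subgroups $C$ and $t^{-1}Ct$. Put $B=C$ and $S=\{t\}$.
\end{itemize}
In both cases $A\cup S$ generates $G$.

\begin{definition}
Let $\rho\colon G\to\Sym(X)$ be an action, and let $z\in\Sym(X)$ commute with $\rho(C)$.
The \emph{twist} $\rho^z$ is the action that agrees with $\rho$ on $A$ and satisfies
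\[\rho^z(b)=z\rho(b)z^{-1}\ \text{ for } b\in B,\qquad\text{and, in the HNN case,}\qquad \rho^z(t)=z\rho(t).\]
\end{definition}

\begin{lemma}\label{lem:twist}
If $\rho$ has finitely many $C$--orbits and finitely generated point stabilizers, then so does $\rho^z$.
\end{lemma}
\begin{proof}
In any action with finitely many $C$--orbits, a point stabilizer acts on the Bass--Serre tree with finite quotient and finitely generated edge groups.
Such a group is finitely generated if and only if its vertex groups are \cite[Chapter~8]{Coh}.
Thus all point stabilizers in $G$ are finitely generated if and only if all point stabilizers in $A$ and in $B$ are.
Twisting does not change the isomorphism type of $X$ as an $A$--set or as a $B$--set.
\end{proof}

\section{Permutations of Sheets}\label{sec:sheets}

Let $Y$ be a finite set with $|Y|\geq 7$, so that $\Alt(Y)$ is simple with automorphism group $\Sym(Y)$.
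We use the following description of subdirect products.

\begin{lemma}[{\cite[p.~328]{Sco}}]\label{lem:subdirect}
Let $I$ be finite, and suppose $K\leq\Alt(Y)^I$ projects onto every factor.
Partition $I$ by putting two indices in the same part when the corresponding projections of $K$ have the same kernel.
After conjugation by an element of $\Sym(Y)^I$, the group $K$ consists of all functions $I\to\Alt(Y)$ that are constant on each part.
\end{lemma}

Let $X$ be a set.
We regard a function $k\colon X\to\Alt(Y)$ as the permutation $(x,y)\mapsto(x,k(x)y)$ of $X\times Y$.
For $\sigma\in\Alt(Y)$ and $U\subset X$, let $\sigma_U$ be the function equal to $\sigma$ on $U$ and to $1$ elsewhere.

\begin{lemma}\label{lem:sheets}
Suppose $\Gamma\leq\Sym(X\times Y)$ contains $\sigma_X$ for every $\sigma\in\Alt(Y)$, and let
\[\U=\{U\subset X\mid \sigma_U\in\Gamma\text{ for all }\sigma\in\Alt(Y)\}.\]
\begin{enumerate}
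\item $\U$ is closed under complements and finite intersections.
\item If a function $k\colon X\to\Alt(Y)$ belongs to $\Gamma$ then its level sets belong to $\U$.
\item Let $\gamma\in\Gamma$ and $\lambda\in\Sym(X)$.
Suppose there is a three element set $\Theta\subset Y$ with $\gamma(\{x\}\times\Theta)\subset\{\lambda x\}\times Y$ for all $x\in X$.
Then $\lambda\U=\U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\sigma_{X\setminus U}=\sigma_X\sigma_U^{-1}$ and $[\sigma_U,\sigma'_V]=[\sigma,\sigma']_{U\cap V}$, and $\Alt(Y)$ is perfect.

(2) Let $I$ be the set of values of $k$.
The group generated by $k$ and the constant functions is a subdirect product in $\Alt(Y)^I$.
For $\sigma\in I$, the element $k\sigma_X^{-1}$ is trivial in the coordinate $\sigma$ and in no other.
The projections therefore have distinct kernels, and by Lemma~\ref{lem:subdirect} the group is all of $\Alt(Y)^I$.

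(3) Let $\sigma$ be a $3$--cycle supported on $\Theta$.
For any $U\subset X$, the permutation $k_U=\gamma\sigma_U\gamma^{-1}$ is a function $X\to\Alt(Y)$ that is nontrivial exactly on $\lambda U$, where it agrees with $k_X$.
If $U\in\U$ then $k_U\in\Gamma$, so $\lambda U\in\U$ by (1) and (2).
Conversely, suppose $\lambda U\in\U$.
The intersections of $\lambda U$ with the level sets of $k_X$ belong to $\U$, so $k_U\in\Gamma$.
Hence $\sigma_U\in\Gamma$, and $U\in\U$ by (2).
\end{proof}

\section{A Criterion for High Transitivity}\label{sec:criterion}

Let $N$ be a finite index normal subgroup of $G$.
The group $G$ acts on $\Hom(N,\Q)$ by $(g\phi)(n)=\phi(g^{-1}ng)$.
For $D\leq G$ and $g\in G$, write $D_g=N\cap g^{-1}Dg$.
Let $F_2$ be the free group of rank two.

\begin{proposition}\label{prop:criterion}
Suppose that $\Phi\subset\Hom(N,\Q)$ is finite and $G$--invariant, and that the following hold.
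\begin{enumerate}
\item[(a)] Each $\phi\in\Phi$ has finitely generated kernel and is nonzero on every $C_g$.
\item[(b)] The graph with vertex set $\Phi$, in which two classes are adjacent if they agree on some $C_g$, is connected.
\item[(c)] There are $\alpha,\alpha^*\in\Phi$, $g_1,g_2\in G$, and $r>1$ such that $\alpha^*=\alpha$ on $C_{g_1}$ and $\alpha^*=r\alpha$ on $C_{g_2}$.
\item[(d)] There is a homomorphism $\eta\colon N\to F_2$ with $\eta(A_g)=F_2$ and $\eta(B_g)=1$ for all $g\in G$.
\item[(e)] In the amalgam case, $B\not\subset CN$.
\end{enumerate}
Then $G$ has a finitely generated highly maximal subgroup $H$.
Moreover, if $u\in A\cup B$ and each $\phi\in\Phi$ is nonzero on every $\langle u\rangle_g$, then $u$ has finitely many orbits on $G/H$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Switches}
Let $X$ be the disjoint union of two copies of $G/\ker\phi$ for each $\phi\in\Phi$.
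Write $X_\phi$ for the first copy and $x_\phi\in X_\phi$ for the trivial coset.
Denote the action of $G$ on $X$ by $\rho_0$, or by juxtaposition.
Call the $G$--orbits \emph{components} and the $N$--orbits \emph{lines}.

There are finitely many lines.
The line $gNx_\phi$ is a copy of $\phi(N)\cong\Z$ on which $n\in N$ acts as translation by $\phi(g^{-1}ng)$.
By (a), point stabilizers are finitely generated and $C$ has finitely many orbits on $X$.
The formula $d(gx_\phi,gnx_\phi)=|\phi(n)|$ defines a $G$--invariant distance between points of the same line.

The stabilizer of $gx_\phi$ in $C$ is $g(C_g\cap\ker\phi)g^{-1}$.
Since $C$ is abelian, two $C$--orbits are isomorphic exactly when their points have the same stabilizer in $C$.
Let $z_1,\dots,z_m$ be the following permutations of $X$, called \emph{switches}.
Each is the identity off the orbits mentioned.
\begin{enumerate}
\item[(i)] For each $C$--orbit and each $c$ in a fixed finite generating set of $C$, the permutation that acts as $c$ on that orbit.
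\item[(ii)] For each pair of isomorphic $C$--orbits in different components, one $C$--equivariant involution that exchanges them.
\item[(iii)] For $i=1,2$, the involution $\zeta_i$ that exchanges $cg_ix_\alpha$ with $cg_ix_{\alpha^*}$ for all $c\in C$.
\end{enumerate}
By (a) and (c), we have $\alpha\neq\alpha^*$ and the $\zeta_i$ are well defined.
Every switch commutes with $C$, and its support meets each component in at most one $C$--orbit.
Put $z_0=1$ and $\rho_j=\rho_0^{z_j}$.
Let $\Lambda\leq\Sym(X)$ be generated by $\rho_0(G),\dots,\rho_m(G)$.

\begin{lemma}\label{lem:local}
For every $j$ and every line $L$ there is $g\in G$ such that $z_j$ agrees with $\rho_j(g)\rho_0(g)^{-1}$ on $L$.
\end{lemma}
\begin{proof}
In the HNN case take $g=t$.
In the amalgam case, take $g=1$ if $L$ misses the support of $z_j$.
Otherwise, the part of the support in the component of $L$ is contained in $CL$.
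By (e) there is $b\in B\setminus CN$.
The line $b^{-1}L$ is disjoint from $CL$, so $z_jbz_j^{-1}b^{-1}x=z_jx$ for $x\in L$.
Take $g=b$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\equiv$ be a $\rho_0(G)$--invariant equivalence relation on $X$ such that $x\equiv z_jx$ for all $x$ and $j$.
Then $\equiv$ has a single class.
\end{lemma}
\begin{proof}
Two points with the same stabilizer in $C$ are equivalent.
If they lie in different components, this follows from switches (i) and (ii).
If not, compare both with a point in the other copy of their component.

The points $gx_\phi$ and $x_{g\phi}$ have the same stabilizer, so every point of $X$ is equivalent to some $x_\phi$.
If $\phi$ and $\phi'$ agree on $C_g$ then $gx_\phi\equiv gx_{\phi'}$, and hence $x_\phi\equiv x_{\phi'}$.
Now apply (b).
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\U$ be a $\Lambda$--invariant family of subsets of $X$ that contains the components.
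For any two distinct points on a line of $X_\alpha$, some member of $\U$ contains exactly one of them.
\end{lemma}
\begin{proof}
Call a pair of points \emph{inseparable} if no member of $\U$ contains exactly one of them.
This property is preserved by $\Lambda$.
By Lemma~\ref{lem:local}, for pairs on a common line it is also preserved by switches.

Suppose $x,x'$ is an inseparable pair on a line of $X_\alpha$, at distance $\delta>0$.
After translating, assume $x=g_1x_\alpha$.
Then $\zeta_1x\in X_{\alpha^*}$, so $\zeta_1x'\in X_{\alpha^*}$.
Thus $x'=cx$ for some $c\in C$, and $c\in N$ because the two points share a line.
The images under $\zeta_1$ also share a line, and their distance is $|\alpha^*(g_1^{-1}cg_1)|=|\alpha(g_1^{-1}cg_1)|=\delta$.

Translate the new pair so that its first point is $g_2x_{\alpha^*}$, and apply $\zeta_2$.
The same argument produces an inseparable pair on a line of $X_\alpha$ at distance $\delta/r$.
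Iterating contradicts the discreteness of $\alpha(N)$.
\end{proof}

\subsection{Combining the switches}
Let $\Omega$ be the finite $G$--set of lines, and let $\omega(x)$ be the line through $x$.
Each component $\kappa$ of $X$ contributes a copy of $G/N$ to $\Omega$.
Let $Y$ be a finite set with $|Y|\geq\max\{7,\,3(m+1)|\Omega|^2\}$.
Since almost all pairs of elements generate a large alternating group \cite{Dix}, we may also assume that $F_2$ has more than $|\Omega|^2$ normal subgroups with quotient $\Alt(Y)$.

For each component $\kappa$ choose an epimorphism $p_\kappa\colon F_2\to\Alt(Y)$.
Form the $G$--set
\[\widehat\Omega=\bigsqcup_\kappa G\times_NY,\]
where in the term indexed by $\kappa$ the group $N$ acts on $Y$ through $p_\kappa\eta$.
It maps onto $\Omega$ with fibers of size $|Y|$.

The group $A'=A\cap N$ acts on the fiber over $(\kappa,gN)$ by $a\mapsto p_\kappa\eta(g^{-1}ag)$.
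By (d), this homomorphism is onto $\Alt(Y)$, and for fixed $g$ its kernel determines $\ker p_\kappa$.
Choose the $p_\kappa$ one at a time, avoiding at most $|\Omega|^2$ kernels at each step, so that the actions of $A'$ on fibers belonging to different components have different kernels.

The commutator subgroup $[A',A']$ acts trivially on $X$.
Since $\Alt(Y)$ is simple and perfect, $[A',A']$ induces the full alternating group on each fiber of $\widehat\Omega$, and the full product of alternating groups on any two fibers belonging to different components.
By Lemma~\ref{lem:subdirect} we can identify $\widehat\Omega$ with $\Omega\times Y$, as a set over $\Omega$, so that $[A',A']$ induces every function $\Omega\to\Alt(Y)$ that is constant on components.
Fix this identification.

Let $\widehat\rho$ be the diagonal action of $G$ on the fiber product $X\times_\Omega\widehat\Omega=X\times Y$.
It has finitely many $C$--orbits and finitely generated stabilizers, and
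\begin{equation}\label{eq:components}
\sigma_\kappa\in\widehat\rho(A)\quad\text{for every }\sigma\in\Alt(Y)\text{ and every component }\kappa.
\end{equation}

The stabilizer in $B$ of any point of $\Omega$ is $B\cap N$, which acts trivially on $\widehat\Omega$ by (d).
So $\widehat\Omega$ is the disjoint union of the images of $|Y|$ sections $e\colon\Omega\to\widehat\Omega$, each of them $B$--equivariant.
Fix such a family.
Write $[x,e]$ for the point of $X\times Y$ lying over $x$ and $e(\omega(x))$.
Then $\widehat\rho(b)[x,e]=[bx,e]$ for $b\in B$.

Say that $e$ \emph{meets} $y\in Y$ if its image intersects $\Omega\times\{y\}$.
Each section meets at most $|\Omega|$ elements, and each element is met by at most $|\Omega|$ sections.
We can therefore choose, greedily, $3(m+1)$ elements of $Y$ no two of which are met by the same section.
Divide them into triples $\Theta_0,\dots,\Theta_m$.
Put $j(e)=j$ if $e$ meets an element of $\Theta_j$, and $j(e)=0$ if $e$ meets none of the chosen elements.
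The permutation
\[z[x,e]=[z_{j(e)}x,e]\]
commutes with $\widehat\rho(C)$.
Let $\tau=\widehat\rho^{\,z}$ and $\Gamma=\tau(G)$.
For all $s\in A\cup S$, $x\in X$, and $0\leq j\leq m$,
\begin{equation}\label{eq:simulate}
\tau(s)^{-1}\bigl(\{x\}\times\Theta_j\bigr)\subset\{\rho_j(s)^{-1}x\}\times Y.
\end{equation}
Indeed, a point of $\{x\}\times\Theta_j$ has the form $[x,e]$ with $j(e)=j$.
Its image lies over $s^{-1}x$ if $s\in A$, equals $[z_js^{-1}z_j^{-1}x,e]$ if $s\in B$, and lies over $t^{-1}z_j^{-1}x$ if $s=t$.

\begin{lemma}\label{lem:collapse}
A $\Gamma$--invariant equivalence relation on $X\times Y$ that identifies two distinct points of some fiber $\{x\}\times Y$ has a single class.
\end{lemma}
\begin{proof}
Let $P$ be the set of $x\in X$ whose fiber lies in one class, and let $\psi(x)$ be that class.
By \eqref{eq:components}, $\Gamma$ contains the constant functions, which act $2$--transitively on each fiber.
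So $x\in P$ as soon as two distinct points of its fiber are equivalent.
In particular $P\neq\emptyset$.

By \eqref{eq:simulate}, for $s\in A\cup S$ we have $x\in P$ if and only if $\rho_j(s)^{-1}x\in P$, and then $\psi(\rho_j(s)^{-1}x)=\tau(s)^{-1}\psi(x)$.
Extend $\psi$ to $X$ by sending $X\setminus P$ to one extra symbol, fixed by $\Gamma$.
Then
\[\psi(\rho_j(g)x)=\tau(g)\psi(x)\qquad\text{for all } g\in G,\ x\in X,\ 0\leq j\leq m.\]
The right side does not depend on $j$, so Lemma~\ref{lem:local} gives $\psi(z_jx)=\psi(x)$.
By Lemma~\ref{lem:connected}, $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Give symmetric groups the topology of pointwise convergence.
Let $\U$ be the family associated to $\Gamma$ in Lemma~\ref{lem:sheets}.
It contains the components by \eqref{eq:components}, and is $\Lambda$--invariant by \eqref{eq:simulate} and Lemma~\ref{lem:sheets}(3).

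Let $U_0\subset X_\alpha$ be the intersection of the members of $\U$ that contain $x_\alpha$.
Since $\U$ is closed under complements, each of its members contains $U_0$ or misses it.
By Lemma~\ref{lem:separate}, $U_0$ meets each line at most once, so it is finite.
On any finite subset of $X$, the set $U_0$ coincides with a member of $\U$.
Thus, for a $3$--cycle $\sigma$, the finitely supported permutation $\pi=\sigma_{U_0}$ lies in the closure of $\Gamma$.

Lemma~\ref{lem:collapse}, applied to the partition into orbits, shows that $\tau$ is transitive.
Let $H_0$ be a point stabilizer.
It has infinite index, and is finitely generated by Lemma~\ref{lem:twist}.
As $G$ is finitely generated, $H_0$ lies in a maximal subgroup $H$.
Let $q\colon X\times Y\to G/H$ be the induced map.
By Lemma~\ref{lem:collapse}, $q$ is injective on each set $\{x\}\times Y$.

Being a limit of elements of $\Gamma$, the permutation $\pi$ permutes the fibers of $q$.
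It induces a finitely supported permutation $\bar\pi$ of $G/H$, which lies in the closure $\overline G$ of the image of $G$.
Since $q$ is injective on $\{x_\alpha\}\times Y$, we have $\bar\pi\neq1$.
A fiber of $q$ that is moved by $\pi$ lies in the support of $\pi$, so it is finite.
Therefore $[H:H_0]<\infty$, and $H$ is finitely generated and of infinite index.

By the Jordan--Wielandt theorem \cite[Theorem~3.3D]{DM}, a primitive group of permutations of an infinite set that has a nontrivial finitely supported element contains all even finitely supported permutations.
So $\overline G$ is highly transitive.
The groups $G$ and $\overline G$ have the same orbits on tuples, so $H$ is highly maximal.

Finally, an element $u$ as in the statement has finitely many orbits on $X$, so $\widehat\rho(u)$ has finitely many orbits.
The permutation $\tau(u)$ is conjugate to $\widehat\rho(u)$, so $u$ has finitely many orbits on $G/H$.
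\end{proof}

\section{Virtual Homology}\label{sec:homology}

For a finite simplicial graph $\Delta$, the \emph{right-angled Artin group} $R(\Delta)$ is generated by the vertices of $\Delta$, subject to the relations that adjacent vertices commute.
In this section $G$ has a finite index subgroup that embeds in such a group.

\begin{lemma}\label{lem:homologous}
Let $u,v\in G$ satisfy $u^k\neq v^k$ for all $k\geq1$.
There are a finite index subgroup $N$, a class $\phi\in\Hom(N,\Q)$, and $k\geq1$ such that $u^k,v^k\in N$ and $\phi(u^k)\neq\phi(v^k)$.
\end{lemma}
\begin{proof}
We may replace $u$ and $v$ by a common power.
Suppose first that $G$ is virtually free.
We may then assume that $\langle u,v\rangle$ lies in a free subgroup of finite index.
It is either infinite cyclic or free on $u$ and $v$, so a homomorphism $\langle u,v\rangle\to\Z$ distinguishes $u$ from $v$.
By M.~Hall's theorem \cite{Hal}, $\langle u,v\rangle$ is a retract of a finite index subgroup of $G$, and we are done.

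In general we may assume $G=R(\Delta)$.
It suffices to find a virtually free quotient in which the hypothesis still holds.
For a vertex $s$, let $R_s$ be generated by the other vertices and $L_s$ by the neighbors of $s$.
Then $G$ is the HNN extension of $R_s$ in which the stable letter $s$ centralizes $L_s$.
Let $\tree_s$ be the Bass--Serre tree, with base vertex $o_s$.
By Britton's lemma, $d(o_s,go_s)$ is the number of letters $s^{\pm1}$ in a geodesic word for $g$.
So the word length of $g$ is $\sum_sd(o_s,go_s)$.

The elements $u^{-k}v^k$, for $k\geq1$, are distinct.
Hence $d(u^ko_s,v^ko_s)$ is unbounded for some $s$.
It follows that either $u$ and $v$ have different translation lengths on $\tree_s$, or both are hyperbolic and their attracting ends differ.

A finite quotient $Q$ of $R_s$ determines a virtually free quotient of $G$, namely the HNN extension of $Q$ in which $s$ centralizes the image of $L_s$.
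There is an equivariant map from $\tree_s$ to the new Bass--Serre tree.
The subgroup $L_s$ is separable in $R_s$, being a retract of a residually finite group.
So, given finitely many pairs of distinct adjacent edges of $\tree_s$, we can choose $Q$ so that none of these pairs, and hence none of their translates, is folded.

Consider the axes of those of $u,v$ that are hyperbolic, and the line joining their attracting ends if there are two such ends.
These lines contain only finitely many orbits of pairs of adjacent edges, so we can choose $Q$ so that each of them embeds in the new tree.
Then translation lengths are unchanged and distinct attracting ends remain distinct.
Thus the images of $u^k$ and $v^k$ differ for all $k\geq1$.
\end{proof}

If $D\leq G$ is abelian and $N\leq G$ has finite index, then $\Hom(N\cap D,\Q)=\Hom(D,\Q)$.
So there is a restriction map $\Hom(N,\Q)\to\Hom(D,\Q)$.

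\begin{corollary}\label{cor:independent}
Let $D,D'\leq G$ be free abelian of finite rank, with $D\cap D'=1$.
For some finite index subgroup $N$, and hence for every smaller one, the map
\[\Hom(N,\Q)\to\Hom(D,\Q)\oplus\Hom(D',\Q)\]
is surjective.
\end{corollary}
\begin{proof}
The image grows as $N$ shrinks, so one of the images contains all the others.
If it is a proper subspace, there is $(u,v)\neq(1,1)$ in $D\times D'$ such that $\phi(u^k)=\phi(v^k)$ for all $N$, all $\phi\in\Hom(N,\Q)$, and all $k$ with $u^k,v^k\in N$.
By Lemma~\ref{lem:homologous}, $u^k=v^k$ for some $k\geq1$.
This element lies in $D\cap D'$, so $u=v=1$, a contradiction.
\end{proof}

\section{Three--Manifold Groups}\label{sec:main}

Let $M$ be a non-geometric $3$--manifold, nonpositively curved if it is a closed graph manifold, and let $G=\pi_1M$.
For a finite index subgroup $N$, a class in $\Hom(N,\Q)$ is \emph{fibered} if a nonzero multiple of it is induced by a fibration of the corresponding cover over the circle.
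Fibered classes form an open set, and remain fibered on finite index subgroups.
The kernel of a fibered class is the fundamental group of a compact surface.
It contains no $\Z^2$, since $M$ is not covered by a torus bundle.

We use the following results. The book \cite{AFW} is a general reference.
\begin{enumerate}
\item[(M1)] A finite index subgroup of $G$ embeds in a right-angled Artin group \cite{Liu13,PWgraph,PWmixed}.
\item[(M2)] Consequently, if $N$ has finite index and $0\neq\xi\in\Hom(N,\Q)$, then the restriction of $\xi$ to some finite index subgroup, and hence to every smaller one, is a limit of fibered classes \cite[Corollary~2.3 and Theorem~5.1]{Ago}.
\item[(M3)] The action of $G$ on its JSJ tree is acylindrical. The groups of the JSJ tori are separable, and the profinite topology of $G$ induces the full profinite topology on the group of each JSJ piece \cite{WZ}.
\end{enumerate}
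The results in (M3) are stated in \cite{WZ} for closed manifolds.
The bounded case follows by gluing a hyperbolic knot exterior to each boundary torus.

Since $M$ is not geometric, it has a JSJ piece $P$ that is either hyperbolic or Seifert fibered over a hyperbolic orbifold.

\begin{lemma}\label{lem:handles}
Some finite cover of $P$, and hence every finite cover of that one, has an epimorphism from its fundamental group to $F_2$ that kills the groups of all its boundary tori.
\end{lemma}
\begin{proof}
The property passes to finite covers because finite index subgroups of $F_2$ surject onto $F_2$.
If $P$ is Seifert fibered, it is finitely covered by the product of a circle with a surface of genus at least two.
Project to the surface, cap off its boundary, and map the closed surface group onto $F_2$.

Suppose $P$ is hyperbolic.
By Cooper, Long, and Reid \cite[Theorem~1.1]{CLR}, a finite cover $P_1$ contains a closed, orientable, embedded, nonseparating, incompressible surface $\Sigma$ of genus at least two.
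Let $W$ be $P_1$ cut along $\Sigma$.
Since $\pi_1W$ contains $\Z^2$, it properly contains $\pi_1\Sigma$.
The latter is separable in $\pi_1P_1$ \cite{PWsep}, so it has index at least two in $\pi_1W$ after passing to some finite quotient of $\pi_1P_1$.
In the corresponding regular cover, the graph dual to the preimage of $\Sigma$ has at least twice as many edges as vertices, so it has rank at least two.
The map from the cover to this graph is $\pi_1$--surjective, and kills the boundary tori because they miss the preimage of $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a non-geometric $3$--manifold, nonpositively curved if it is a closed graph manifold.
Then $G=\pi_1M$ has a finitely generated highly maximal subgroup $H$.
Given a finite set $E$ of nontrivial elements of the groups of JSJ pieces, $H$ can be chosen so that each element of $E$ has finitely many orbits on $G/H$.
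\end{theorem}
\begin{proof}
Split $G$ along a JSJ torus $T$, with $C=\pi_1T$.
Let $A$ be the group of the component of $M\setminus T$ that contains $P$.
After conjugating its elements we may assume $E\subset A\cup B$.
By acylindricity there are $g_1,g_2\in G$ with $g_1^{-1}Cg_1\cap g_2^{-1}Cg_2=1$.
For a class $\phi$ defined on a finite index subgroup, let $\phi|_i\in W_i=\Hom(g_i^{-1}Cg_i,\Q)$ be its restriction.

By (M1), (M3), and Corollary~\ref{cor:independent}, there is a finite index normal subgroup $N_0$ of $G$ such that:
\begin{itemize}
\item $\Hom(N_0,\Q)\to W_1\oplus W_2$ is surjective;
\item $\Hom(N_0,\Q)\to\Hom(\langle u\rangle,\Q)$ is surjective for each $u\in E$;
\item the cover of $P$ corresponding to $N_0\cap\pi_1P$ is as in Lemma~\ref{lem:handles};
\item $B\not\subset CN_0$, if $T$ separates.
\end{itemize}
These properties pass to every finite index normal subgroup $N$ of $G$ contained in $N_0$.
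For such $N$, let $\Fib(N)$ be the set of fibered classes that are nonzero on $N\cap g^{-1}\langle u\rangle g$ for all $u\in E$ and $g\in G$.
We have removed only finitely many hyperplanes, so $\Fib(N)$ is open, $G$--invariant, and dense in the set of fibered classes.

By (M2), there are a finite index normal subgroup $N_1\leq N_0$ of $G$ and a class $\alpha\in\Fib(N_1)$.
Let $\iota\colon W_1\oplus W_2\to\Hom(N_1,\Q)$ be a linear right inverse to restriction.
For rational $r>1$ sufficiently close to $1$, the class
\[\alpha^*=\alpha+\iota\bigl(0,(r-1)\alpha|_2\bigr)\]
belongs to $\Fib(N_1)$.

For $g$ in a transversal of $N_1$ in $G$, put $\xi_g=\iota(\alpha|_1,(g\alpha)|_2)$.
This is nonzero, since $\alpha|_1\neq0$.
By (M2), there is a finite index normal subgroup $N\leq N_1$ of $G$ on which every $\xi_g$ lies in the closure of $\Fib(N)$.
From now on regard all classes as defined on $N$.
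Choose $\beta_g\in\Fib(N)$ so close to $\xi_g$ that
\[\alpha'_g=\alpha+\iota\bigl(\beta_g|_1-\alpha|_1,\,0\bigr)\qquad\text{and}\qquad
\alpha''_g=g\alpha+\iota\bigl(0,\,\beta_g|_2-(g\alpha)|_2\bigr)\]
belong to $\Fib(N)$.
Let $\Phi$ be the union of the $G$--orbits of $\alpha$, $\alpha^*$, and all the $\alpha'_g$, $\beta_g$, and $\alpha''_g$.

We check the hypotheses of Proposition~\ref{prop:criterion}.
Condition (a) holds because the classes are fibered, and (c) and (e) hold by construction.
The sequence
\[\alpha,\quad\alpha'_g,\quad\beta_g,\quad\alpha''_g,\quad g\alpha\]
is a path in the graph of (b), since consecutive terms agree on $C_{g_2}$, $C_{g_1}$, $C_{g_2}$, and $C_{g_1}$, respectively.
Also $\alpha^*$ is adjacent to $\alpha$.
As $G$ acts on the graph by automorphisms, the graph is connected.

For (d), let $M'$ be the cover corresponding to $N$.
By Lemma~\ref{lem:handles}, each component of the preimage of $P$ has a $\pi_1$--surjective map to a wedge of two circles that is null-homotopic on every boundary torus.
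Homotope these maps so that they send the boundary to the vertex, and extend by the constant map to $M'$.
Let $\eta\colon N\to F_2$ be the induced homomorphism.
Up to conjugacy in $N$, each $A_g$ is the group of a submanifold containing a component of the preimage of $P$, and each $B_g$ is the group of a submanifold on which the map is constant.
This proves (d).

Both assertions now follow from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{corollary}\label{cor:equivalent}
Let $M$ be a $3$--manifold, nonpositively curved if it is a closed graph manifold.
The following are equivalent.
\begin{enumerate}
\item $M$ is not geometric.
\item $\pi_1M$ has a finitely generated highly maximal subgroup.
\item $\pi_1M$ has a finitely generated, infinite index subgroup with finitely many double cosets.
\item $\pi_1M$ has a finitely generated maximal subgroup of infinite index.
\end{enumerate}
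\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2), and (2) implies (3) and (4).
A subgroup as in (3) or (4) has infinite index and lies in only finitely many subgroups, so it is not separable.
If $M$ is geometric then every finitely generated subgroup of $\pi_1M$ is separable, by theorems of Mal'cev, P.~Scott, Agol, and Wise (see \cite{AFW}).
\end{proof}

\begin{corollary}\label{cor:onerelator}
The one-relator group $\langle a,t\mid[a,tat^{-1}]\rangle$ has a finitely generated highly maximal subgroup.
\end{corollary}
\begin{proof}
This is the $3$--manifold group of \cite{BKS}.
Explicitly, the product of a pair of pants with a circle has group $\langle a,c\rangle\times\langle b\rangle$, where $a$ and $c$ are boundary curves with the boundary orientation.
Glue the torus $\langle a,b\rangle$ to the torus $\langle c,b\rangle$ by $a\mapsto b$ and $b\mapsto c$.
The gluing reverses orientation and does not match fibers, so the result is an orientable graph manifold with boundary.
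Its group is
\[\langle a,b,c,t\mid[a,b],\ [b,c],\ tat^{-1}=b,\ tbt^{-1}=c\rangle\cong\langle a,t\mid[a,tat^{-1}]\rangle.\]
Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Right-Angled Artin Groups}\label{sec:raag}

A subgraph $D\subset\Delta$ is \emph{dominating} if every vertex of $\Delta$ belongs to $D$ or has a neighbor in $D$.
A graph is \emph{co-connected} if its complement is connected.

\begin{lemma}\label{lem:graph}
A connected, co-connected finite graph with at least two vertices has a connected, dominating, induced subgraph of diameter at least three.
\end{lemma}
\begin{proof}
Let $D$ be minimal among the connected, co-connected, dominating, induced subgraphs with at least two vertices.
It has more than two vertices, and we may assume that its diameter is at most two.
Choose a vertex $v$ such that $D-v$ is co-connected.
A cut vertex of a graph of diameter two is adjacent to every other vertex, which is impossible in a co-connected graph.
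So $D-v$ is connected.
By minimality it is not dominating, and some vertex $p\notin D$ has $v$ as its only neighbor in $D$.
In the subgraph induced on $D\cup\{p\}$, the distance from $p$ to a non-neighbor of $v$ is at least three.
\end{proof}

\begin{lemma}\label{lem:dominating}
Let $H\leq R=R(\Delta)$, and let $D\subset\Delta$ be connected and dominating.
If every vertex of $D$ has finitely many orbits on $R/H$, then $H$ is finitely generated.
\end{lemma}
\begin{proof}
Choose a finite set $F\subset R$ with $R=\langle s\rangle FH$ for every vertex $s$ of $D$.
There is a finitely generated $H_0\leq H$ such that each set $Z_s=\langle s\rangle FH_0$ contains $u^{\pm1}F$ for every vertex $u$ of $\Delta$.
If $u$ commutes with $s$ then $Z_s$ is invariant under left multiplication by $u^{\pm1}$.
In particular, $Z_{s'}\subset Z_s$ whenever $s$ and $s'$ are adjacent in $D$.
Since $D$ is connected, all the $Z_s$ are equal.
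Since $D$ is dominating, this set is invariant under every generator, so it is $R$.
Apply Lemma~\ref{lem:overgroup} with $C=\langle s\rangle$.
\end{proof}

\begin{lemma}\label{lem:free}
If $\Delta$ is disconnected then no finitely generated, infinite index subgroup $H<R(\Delta)$ is maximal.
\end{lemma}
\begin{proof}
Let $\tree$ be the Bass--Serre tree of a nontrivial free splitting of $R(\Delta)$.
The graph of groups $H\backslash\tree$ has infinitely many edges.
Since $H$ is finitely generated, it consists of a finite core with trees of trivial groups attached.
So some half-tree $\tree^+\subset\tree$ is disjoint from $h\tree^+$ for all $1\neq h\in H$.
Let $g\neq1$ fix a vertex of $\tree^+$.
It has infinite order, and edge stabilizers are trivial, so each nonzero power of $g$ sends the complement of $\tree^+$ into $\tree^+$.
By ping-pong, $\langle H,g\rangle=H*\langle g\rangle$.
Hence $H\lneq\langle H,g^2\rangle\lneq\langle H,g\rangle$.
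\end{proof}

The components of the complement of $\Delta$ give a decomposition
\[R(\Delta)=\Z^k\times R(\Delta_1)\times\dots\times R(\Delta_l),\]
where each $\Delta_i$ is co-connected and has at least two vertices.

\begin{theorem}\label{thm:raag}
With this notation:
\begin{enumerate}
\item $R(\Delta)$ has a finitely generated highly maximal subgroup if and only if some $\Delta_i$ is connected.
\item $R(\Delta)$ has a finitely generated maximal subgroup of infinite index if and only if some $\Delta_i$ is connected or $l\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be the right-angled Artin group of the path with consecutive vertices $a,b,c,d$.
It is the amalgam of $\langle a,c\rangle\times\langle b\rangle$ and $\langle b,d\rangle\times\langle c\rangle$ over $\langle b,c\rangle$.
Thus it is the group of a graph manifold with boundary, made from two copies of the product of a pair of pants with a circle.
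Theorem~\ref{thm:main} gives a highly transitive action of $G$ in which each of $a,b,c,d$ has finitely many orbits.

Suppose $\Delta_i$ is connected.
Take $D\subset\Delta_i$ from Lemma~\ref{lem:graph}, and let $p$ be an endpoint of a diameter of $D$.
Send the vertices of $D$ whose distance from $p$ in $D$ is $0$, $1$, $2$, or at least $3$ to $a$, $b$, $c$, or $d$, respectively.
Send the other vertices of $\Delta_i$ to $1$.
This defines an epimorphism $R(\Delta_i)\to G$, and hence a highly transitive action of $R(\Delta_i)$.
Its stabilizers are finitely generated by Lemma~\ref{lem:dominating}.
They remain so when we pull the action back to $R(\Delta)$, since the projection has finitely generated kernel.

Suppose $l\geq2$.
Thompson's group $V$ is infinite, simple, finitely presented, and $2$--generated \cite{Mas}.
Each $R(\Delta_i)$ surjects onto $F_2$, and hence onto $V$.
The diagonal of $V\times V$ is maximal and has infinite index, so the same is true of its preimage in $R(\Delta_1)\times R(\Delta_2)$.
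By Mihailova's argument \cite{Mih} this preimage is finitely generated: it is generated by lifts of the generators of both factors, together with finitely many normal generators of the kernel of $R(\Delta_1)\to V$.
Taking the product with the remaining factors gives the required subgroup of $R(\Delta)$.

Finally, suppose that every $\Delta_i$ is disconnected and that $H$ is a finitely generated maximal subgroup of infinite index.
Each normal subgroup acts trivially or transitively on $R(\Delta)/H$.
The factor $\Z^k$ acts trivially, as otherwise the induced permutation group would be abelian and primitive, and so finite.
If only one factor $R(\Delta_i)$ acted nontrivially, the projection of $H$ to it would contradict Lemma~\ref{lem:free}.
So at least two factors act transitively, and $l\geq2$.
This completes the proof of (2).

These two factors commute, so each induces a regular normal subgroup of the permutation group.
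Identify $R(\Delta)/H$ with one of these regular subgroups.
Then $H$ acts by group automorphisms, so an element that fixes $1$, $x$, and $y$ also fixes $xy$.
The action is not $4$--transitive, which completes the proof of (1).
\end{proof}

\end{document}
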